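\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$QED$\medskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bL}{\mathbf L}
\newcommand{\bRE}{\mathbf{RE}}
\newcommand{\bRKK}{\mathbf{RKK}}
\newcommand{\SC}{\mathbf{SC^*}(X)}
\newcommand{\RE}{\mathcal RE}
\newcommand{\RKK}{\mathcal RKK}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xotimes}{\otimes_X}
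\newcommand{\hcl}[1]{[\![#1]\!]_X}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Representable $E$-theory as a category of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be second countable, locally compact and Hausdorff. Park and Trout proved that their groups $\RE(X;A,B)$ form the universal homotopy-invariant, stable, half-exact theory of separable $C_0(X)$-algebras, and that they agree with $\RKK(X;A,B)$ when $A$ is $\RKK(X)$-nuclear. We give a proof in which no two asymptotic morphisms are ever composed. One explicit homotopy shows that $\RE(X;A,-)$ is half-exact. A Yoneda argument then identifies the groups with the morphism sets of a category of fractions, and this yields the product, its associativity and the universal property at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix a second countable, locally compact Hausdorff space $X$. A $C_0(X)$-algebra is a $C^*$-algebra $A$ together with a nondegenerate $*$-homomorphism from $C_0(X)$ to the central multipliers of $A$. The separable ones, with the $C_0(X)$-linear $*$-homomorphisms between them, form a category $\SC$.

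In 1988, Kasparov \cite{Kas88} introduced bivariant groups $\RKK(X;A,B)$ for such algebras. They fail to be half-exact even when $X$ is a point. For that case Higson \cite{Hig90} constructed a universal half-exact theory as a category of fractions, and Connes and Higson \cite{CH} described its morphisms concretely, as homotopy classes of asymptotic morphisms.

In 2000, Park and Trout \cite{PT} used asymptotic $C_0(X)$-morphisms to define groups $\RE(X;A,B)$. Their main theorem, stated in Theorems 3.17, 4.6 and 4.7 of \cite{PT}, has three parts. First, the groups are homotopy-invariant, stable and half-exact in each variable, and they have an associative product
$$\RE(X;A,B)\otimes\RE(X;B,C)\to\RE(X;A,C),$$
as well as tensor products, suspension isomorphisms and pullbacks. Second, every homotopy-invariant, stable, half-exact functor from $\SC$ to an additive category factors uniquely through the resulting category. Third, there is a natural map
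$$\RKK(X;A,B)\to\RE(X;A,B),$$
which is bijective if $\RKK(X;A,-)$ is half-exact, and in particular if $A$ is $\RKK(X)$-nuclear.

The proofs of this theorem and its variants that we know of begin with the composition of asymptotic morphisms; see \cite{CH,Bla,PT,DM}, and also \cite{GHT,Dat} for group actions. One chooses a sufficiently fast reparametrization and proves that composition is independent of the choices and associative, or else one works with iterated asymptotic algebras and reparametrizes afterwards. Excision comes next, by composing with the asymptotic morphism of an extension, and universality is a further step. The homotopy-theoretic constructions of Bunke and D\"unzinger \cite{Bun24,BD24,Bun26} have a product and a universal property from the start, but they rely on the classical theory for the comparison with the classical groups, or leave that comparison aside.

In this paper, we prove all three parts with the order of the argument reversed. Half-exactness of $B\mapsto\RE(X;A,B)$ makes sense without a product, and it follows from the single homotopy of Proposition \ref{prop:lift}. Consequently this functor is defined on the category of fractions $\bL$ that inverts whatever all homotopy-invariant, stable, half-exact functors invert. We then check that
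$$\bL(A,B)\to\RE(X;A,B),\qquad z\mapsto z\cdot 1_A,$$
is bijective. The product is now composition in $\bL$, and the universal property is that of $\bL$. Generating systems, equicontinuity, reparametrization, the proof of associativity and the excision theorem for asymptotic morphisms all drop out. The only estimate left is the choice of one quasicentral element in Lemma \ref{lem:central}. A uniqueness statement shows that the product is the same as that of \cite{PT}. We do not reprove the auxiliary composition theorem for unsuspended asymptotic morphisms \cite[Theorem 3.8]{PT}, which this argument does not need.

Most of the ingredients have been used before. The category $\bL$ follows Higson \cite{Hig90}, and our class of equivalences is modeled on the one in \cite{BD26}. The fraction attached to an asymptotic morphism appears in \cite[25.6.2]{Bla}, \cite[Lemma 4.4]{PT} and \cite[Section 14]{Bun24}. Proposition \ref{prop:lift} applies the formula of Connes and Higson to the mapping cone extension used by Dadarlat \cite{Dad}, with an exactly central element of the kind found in Kirchberg's $\sigma$-ideals \cite{Kir}. Related homotopy lifting theorems are proved in \cite{CS,Shu}. What is new here, as far as we know, is the direct proof of half-exactness ahead of any product, and the deduction of the remaining structure from it.

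Section 2 collects notation and classical facts about half-exact functors. Section 3 defines the groups and proves half-exactness. The main theorem is proved in section 4, as Theorems \ref{thm:props}, \ref{thm:univ} and \ref{thm:compare}, and section 5 records two consequences. We use no result from \cite{PT} or from $E$-theory. We include proofs of Cuntz's periodicity theorem and of Higson's characterization of Kasparov theory in the forms we need.

\section{Review of $C_0(X)$-algebras and half-exact functors}

A \emph{morphism} is a $C_0(X)$-linear $*$-homomorphism, and algebras lie in $\SC$ unless we say otherwise. Tensor products are maximal, hence exact. For a $C^*$-algebra $D$ we write $DB=D\otimes B$, with $C_0(X)$ acting on $B$. The main cases are $I=C[0,1]$, $S=C_0(0,1)$ and the compact operators $\K$. A homotopy is a morphism $A\to IB$.

A rank one projection gives the corner embedding $\iota:B\to\K B$. Both corner embeddings $\K\to\K\otimes\K$ are homotopic to isomorphisms, so $\iota$ is a homotopy equivalence when $B$ has a tensor factor $\K$.

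\begin{dfn}
A functor $F$ from $\SC$ to an abelian category is {\bf admissible} if it has the following properties:
\begin{enumerate}
\item it takes the same value on homotopic morphisms;
\item it is stable, that is, $F(\iota)$ is always invertible;
\item it is half-exact, that is, $F(J)\to F(A)\to F(Q)$ is exact for each extension $0\to J\to A\to Q\to0$.
\end{enumerate}
We write $\W$ for the class of morphisms inverted by every admissible functor.
\end{dfn}

An admissible functor vanishes on $0$, and hence on contractible algebras. If $F$ is admissible and $D$ is separable, then $B\mapsto F(DB)$ is admissible. The mapping cone of a morphism $p:A\to Q$ is
$$C_p=\{(a,h)\in A\oplus C_0([0,1),Q): p(a)=h(0)\}.$$

\begin{lem}\label{lem:puppe}(Compare Section 21.4, \cite{Bla})
Let $F$ be admissible and let $0\to J\to A\stackrel{p}{\to}Q\to0$ be an extension.
\begin{enumerate}
\item The inclusion $J\to C_p$, $a\mapsto(a,0)$, belongs to $\W$.
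\item The sequence $F(SA)\to F(SQ)\to F(C_p)\to F(A)$ is exact.
\item If the extension splits, then $0\to F(J)\to F(A)\to F(Q)\to0$ is split exact.
\end{enumerate}
\end{lem}

\Pf (i) The quotient $C_p/J$ is contractible, so $F(J)\to F(C_p)$ is onto. Let $Y=\{g\in IA:g(1)\in J\}$. Our inclusion is the homotopy equivalence $J\to Y$ given by constant functions, followed by $g\mapsto(g(0),p\circ g)$. The latter map is onto $C_p$ and has the contractible kernel $C_0((0,1],J)$. Hence $F(J)\to F(C_p)$ is also injective.

(ii) The projection $q:C_p\to A$ has kernel $SQ$, which gives exactness at $F(C_p)$. Its mapping cone consists of the pairs $(h,g)$ of paths in $Q$ and $A$ that vanish at $1$ and satisfy $h(0)=p(g(0))$. By half-exactness, $F(SA)\to F(C_q)\to F(C_p)$ is exact. Define $c:C_q\to SQ$ by running through $p\circ g$ backwards and then through $h$. On $SQ$ this is homotopic to the identity, so $F(c)$ is the inverse of the isomorphism $F(SQ)\to F(C_q)$ from (i). On $SA$ it is homotopic to $Sp$ composed with reversal of loops. This gives exactness at $F(SQ)$.

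(iii) Here $F(p)$ and $F(Sp)$ are split surjections, so $F(J)\to F(A)$ is injective by (i) and (ii).
\EPf

In particular $F$ preserves finite direct sums. It follows that $F(f+g)=F(f)+F(g)$ for morphisms $f,g$ with orthogonal ranges.

\begin{prop}\label{prop:bott}(Cuntz \cite{Cun})
There is a chain of morphisms $B\to\K B\to C_B\leftarrow S^2B$ in $\W$ that is natural in $B$.
\end{prop}

\Pf Let $\T$ be the Toeplitz algebra, the universal unital $C^*$-algebra generated by an isometry $v$, and put $e=1-vv^*\in\K\subset\T$. Let $\T_0$ be the kernel of the character $\chi$ with $\chi(v)=1$. Let $C_B$ be the mapping cone of the quotient map in
$$0\to\K B\to\T_0B\to SB\to0.$$
By Lemma \ref{lem:puppe}, it suffices to show that $F(\T_0B)=0$ for all $B$ and all admissible $F$. The functor $G(D)=F(DB)$ is admissible on separable $C^*$-algebras, so that lemma applies to it with $X$ a point.

The algebra
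$$P=\{(x,y)\in(\T\otimes\T)\oplus\T: x-y\otimes1\in\K\otimes\T\}$$
is a split extension of $\T$ by $\K\otimes\T$. For $z=v$ and $z=1$, put
$$u_z=v^2v^{*2}\otimes1+ev^*\otimes z+ve\otimes z^*+e\otimes(1-zz^*).$$
These are self-adjoint unitaries in $1+\K\otimes\T$, so each is joined to $1$ by a path of unitaries in $1+\K\otimes\T$. Therefore the two $*$-homomorphisms $\T\to P$ given by
$$v\mapsto(u_z(v\otimes1),v)=(v^2v^*\otimes1+e\otimes z,\ v)$$
are homotopic. They are the orthogonal sums of $y\mapsto(vyv^*\otimes1,y)$ with $y\mapsto(e\otimes y,0)$ and with $y\mapsto(e\otimes\chi(y)1,0)$, respectively. So $G$ agrees on these last two maps. By split exactness and stability, $G$ agrees on $\id_\T$ and $\chi(\cdot)1$. Thus $G(\T_0)\to G(\T)$ is zero. It is also injective, by split exactness, and so $G(\T_0)=0$.
\EPf

\begin{cor}\label{cor:contr}
A surjection $p$ with contractible kernel belongs to $\W$.
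\end{cor}

\Pf Let $F$ be admissible. Then $F(Sp)$ is injective by half-exactness, and it is onto by Lemma \ref{lem:puppe}. Applying this to $F\circ S$ shows that $F(S^2p)$ is invertible. By Proposition \ref{prop:bott}, so is $F(p)$.
\EPf

\section{Representable $E$-theory}

Let $T=[1,\infty)$ and $B_\infty=C_b(T,B)/C_0(T,B)$. Here $C_0(X)$ acts pointwise, possibly degenerately. The functors $C_b(T,-)$ and $C_0(T,-)$ are exact. Indeed, piecewise linear functions are dense and can be lifted vertex by vertex without increasing norms, and $*$-homomorphisms have closed range. Hence $B\mapsto B_\infty$ is exact. By the five lemma, it preserves pullbacks along surjections. We use the same letter for a morphism and for the map it induces on these algebras.

\begin{dfn}
An {\bf asymptotic morphism} from $A$ to $B$ is a $C_0(X)$-linear $*$-homomorphism $\phi:A\to B_\infty$. A {\bf homotopy} is an asymptotic morphism from $A$ to $IB$. The set of homotopy classes is denoted $\hcl{A,B}$.
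\end{dfn}

Homotopies can be concatenated because pullbacks are preserved. Lifting $\phi$ to $C_b(T,B)$ gives a family $\{\phi_t\}$ as in \cite{PT}, unique up to asymptotic equivalence. Equivalent families are joined by a straight line, so $\hcl{A,B}$ is the set considered there. Morphisms are regarded as asymptotic morphisms by means of constant functions.

For a $C^*$-algebra $D$, exactness of the tensor product gives a natural map $D\otimes B_\infty\to(DB)_\infty$. Thus $\phi$ induces an asymptotic morphism $D\phi$ from $DA$ to $DB$, and this operation respects homotopy. Put $\Sigma_nB=S^n\K B$.

\begin{dfn}\cite{PT}
The {\bf representable $E$-theory group} is
$$\RE(X;A,B)=\varinjlim_n\ \hcl{\Sigma_nA,\Sigma_nB},$$
with connecting maps $\phi\mapsto S\phi$. We abbreviate it to $\RE(A,B)$. For an asymptotic morphism $\phi$ from $A$ to $B$, let $\cl\phi\in\RE(A,B)$ be the class of $\K\phi$. Put $1_A=\cl{\id_A}$.
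\end{dfn}

Addition is concatenation of loops. By the Eckmann--Hilton argument, for $n\geq2$ it is abelian, does not depend on the loop coordinate used, and agrees with direct sum. The definition also makes sense without the countability assumptions.

Composing with a morphism $f$ on either side gives homomorphisms $f_*$ and $f^*$, which depend only on the homotopy class of $f$. This bifunctor is stable in both variables, because $\Sigma_n\iota$ is a homotopy equivalence.

\begin{lem}\label{lem:shift}
There are group isomorphisms $\tau_n:\RE(A,B)\to\RE(\Sigma_nA,\Sigma_nB)$, natural in $A$ and $B$, such that $\tau_n(x)=\cl\phi$ whenever $x$ is represented by $\phi:\Sigma_nA\to(\Sigma_nB)_\infty$. In particular, $\tau_n(1_A)=1_{\Sigma_nA}$.
\end{lem}

\Pf Consider the maps
$$\hcl{S^m\Sigma_nA,S^m\Sigma_nB}\to\hcl{\Sigma_m\Sigma_nA,\Sigma_m\Sigma_nB}$$
that send $\psi$ to $\K\psi$ and then move $\K$ past $S^m$. They are bijective, since $(\K\psi)\iota=\iota\psi$ and both maps $\iota$ are homotopy equivalences. They commute with suspension, with concatenation and with morphisms. Take the limit over $m$.
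\EPf

For the next lemma we use the existence of quasicentral approximate units \cite{Arv}: an ideal $N$ in a $C^*$-algebra $P$ has an approximate unit of positive contractions that asymptotically commutes with each element of $P$.

\begin{lem}\label{lem:central}(Compare \cite{Kir})
Let $N$ be an ideal in $P$, and let $G\subset P_\infty$ be a separable $C^*$-subalgebra. There is a positive contraction $u\in N_\infty$ that commutes with $G$ and satisfies $ux=x$ for all $x\in G\cap N_\infty$.
\end{lem}

\Pf Choose sequences $y_k\in C_b(T,P)$ and $z_k\in C_b(T,N)$ whose classes are dense in $G$ and in $G\cap N_\infty$. By compactness, there are positive contractions $u_n\in N$ such that
$$\|[u_n,y_k(t)]\|<1/n,\qquad\|u_nz_k(t)-z_k(t)\|<1/n\qquad(k\leq n,\ t\leq n+1).$$
Let $u$ be the class of the piecewise linear function with value $u_n$ at $t=n$.
\EPf

\begin{prop}\label{prop:lift}
Let $0\to J\to B\stackrel{p}{\to}Q\to0$ be an extension, and let $\phi:A\to B_\infty$ be an asymptotic morphism such that $p\phi$ is homotopic to $0$. Then $S\phi$ is homotopic to an asymptotic morphism with values in $(SJ)_\infty$.
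\end{prop}

\Pf Let $P(B)\subset IB$ consist of the functions $x(s)$ that are constant on $[0,\frac12]$ and vanish at $1$. After rescaling the interval, the given homotopy is a map $h:A\to P(Q)_\infty$ with $\ev_0h=p\phi$. Put
$$C=\{(b,y)\in B\oplus P(Q):p(b)=y(0)\},\qquad N=C_0((\tfrac12,1),J).$$
The map $r(x)=(x(0),p\circ x)$ gives an extension $0\to N\to P(B)\stackrel{r}{\to}C\to0$, and $\theta=(\phi,h)$ is an asymptotic morphism from $A$ to $C$.

Since $A$ and $C_0(X)$ are separable, there is a separable, $C_0(X)$-invariant $C^*$-subalgebra $G\subset P(B)_\infty$ with $r(G)=\theta(A)$. Take $u\in N_\infty$ from Lemma \ref{lem:central}. Let $\nu(s)=\min(2s,1)$, let $\lambda$ be the coordinate on a second copy of $[0,1]$, and put
$$w=(1-\lambda)u+\lambda\nu.$$
This is a positive contraction in $(I\otimes I\otimes B^+)_\infty$, where $B^+$ is the unitization. It commutes with $G$, whose elements we regard as constant in $\lambda$. Therefore
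$$f\otimes x\mapsto f(w)\,x\qquad(f\in S,\ x\in G)$$
defines a $C_0(X)$-linear $*$-homomorphism on $SG$. Its values vanish at $s=0$, where $w=0$, and at $s=1$, where $x=0$. So they lie in $(ISB)_\infty$.

If $x\in G\cap N_\infty$, then $ux=x=\nu x$. Hence $wx=x$ and $f(w)x=f(1)x=0$. Our map therefore factors through $SG/S(G\cap N_\infty)=S\theta(A)$. Precomposing with $\id_S\otimes\theta$ gives a homotopy $H:SA\to(ISB)_\infty$, with
$$H(f\otimes a)=f(w)x\quad\text{for any $x\in G$ such that $r(x)=\theta(a)$.}$$

At $\lambda=0$ the value is $f(u)x$, which lies in $N_\infty\subset(SJ)_\infty$. At $\lambda=1$ it is $(f\circ\nu)x$. Now $f\circ\nu$ is supported in $[0,\frac12]$, where $x$ is constant with value $\phi(a)$, so this equals $(f\circ\nu)\otimes\phi(a)$. Deforming $\nu$ linearly to the identity of $[0,1]$ joins this end of $H$ to $S\phi$.
\EPf

\begin{thm}\label{thm:adm}
For each $A$, the functor $\RE(A,-)$ is admissible.
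\end{thm}

\Pf Only half-exactness remains. For an extension as above, the composite $\RE(A,J)\to\RE(A,Q)$ is zero. If $x\in\RE(A,B)$ and $p_*x=0$, then for some $n$ the class $x$ has a representative $\phi$ such that $(\Sigma_np)\phi$ is homotopic to $0$. By Proposition \ref{prop:lift}, the representative $S\phi$ of $x$ is homotopic to one with values in $(\Sigma_{n+1}J)_\infty$.
\EPf

\section{Categorical aspects of $\RE$-theory and $\RKK$-theory}

Let $\bL$ be the category obtained from the essentially small category $\SC$ by formally inverting $\W$ \cite{GZ}. It has the same objects, and its arrows are finite composites of morphisms and inverses of elements of $\W$. A functor on $\SC$ that inverts $\W$ extends uniquely to $\bL$. For such a functor with values in sets or groups, we write $z\cdot x$ for the action of an arrow $z$ on an element $x$. By Theorem \ref{thm:adm}, this applies to $\RE(A,-)$. We need three observations.

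\begin{itemize}
\item[(L1)] A transformation between functors on $\bL$ that commutes with morphisms also commutes with their inverses, and so is natural on $\bL$.
\item[(L2)] The two maps $\ev_0,\ev_1:IB\to B$ are equal in $\bL$. Indeed, both are left inverse to the inclusion of the constants, which lies in $\W$.
\item[(L3)] The functors $S$ and $\K$ preserve $\W$, so they act on $\bL$. There $S^2\cong\id\cong\K$, by Proposition \ref{prop:bott} and (L1). Thus $S$ and all the $\Sigma_n$ are self-equivalences of $\bL$.
\end{itemize}

For an asymptotic morphism $\phi:A\to B_\infty$, put
$$D_\phi=\{(a,g)\in A\oplus C_b(T,B): g\text{ represents }\phi(a)\},$$
and define $\pi(a,g)=a$ and $\eps(a,g)=g(1)$. The map $\pi$ is onto $A$ and has the contractible kernel $C_0(T,B)$. So $D_\phi$ is separable, its $C_0(X)$-action is nondegenerate, and $\pi\in\W$ by Corollary \ref{cor:contr}. Define
$$R(\phi)=\eps\pi^{-1}\in\bL(A,B).$$

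\begin{lem}\label{lem:roof}(Compare Proposition 25.6.2, \cite{Bla})
\begin{enumerate}
\item We have $R(\id)=\id$, $R(S\phi)=SR(\phi)$, and $R(f\phi)=fR(\phi)$ for every morphism $f:B\to B'$. Moreover, $R(\phi)$ depends only on the homotopy class of $\phi$.
\item We have $R(\phi)\cdot1_A=\cl\phi$.
\end{enumerate}
\end{lem}

\Pf (i) Let $\psi$ be an asymptotic morphism and $k$ a morphism into its domain. Suppose that $\psi k$ lifts to a $C_0(X)$-linear $*$-homomorphism $\gamma$ into the bounded continuous functions on $T$. Then $(k,\gamma)$ is a morphism into $D_\psi$, and so $R(\psi)k=\ev_1\gamma$. The three identities follow by taking, in turn, $k=\id$, $k=S\pi$ and $k=\pi$, with $\gamma$ given by the constants, by $\zeta\otimes(a,g)\mapsto\zeta\otimes g(\cdot)$, and by $(a,g)\mapsto f\circ g$. For a homotopy $H$, (L2) now gives
$$R(\ev_0H)=\ev_0R(H)=\ev_1R(H)=R(\ev_1H).$$

(ii) For $t\in T$ define a morphism $\sigma_t:D_\phi\to D_\phi$ by
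$$\sigma_t(a,g)=\big(a,\ s\mapsto g(\max(s,t))\big).$$
The element $\sigma_t(a,g)$ is norm continuous in $t$, and it tends to $0$ when $a=0$. Hence $\{\sigma_t\}$ descends to an asymptotic morphism $\sigma:A\to(D_\phi)_\infty$. We have $\pi\sigma=\id$, and $\eps\sigma=\phi$ because $\eps\sigma_t(a,g)=g(t)$. Therefore $\pi^{-1}\cdot1_A=\cl\sigma$ and $\eps_*\cl\sigma=\cl\phi$.
\EPf

\begin{thm}\label{thm:main}
The map $\Phi:\bL(A,B)\to\RE(A,B)$ given by $\Phi(z)=z\cdot1_A$ is bijective.
\end{thm}

\Pf Represent $x\in\RE(A,B)$ by $\phi:\Sigma_nA\to(\Sigma_nB)_\infty$. By (L3), there is a unique $\Psi(x)\in\bL(A,B)$ such that $\Sigma_n\Psi(x)=R(\phi)$. Lemma \ref{lem:roof}(i) shows that $\Psi(x)$ does not depend on the representative, that $\Psi(f_*x)=f\Psi(x)$, and that $\Psi(1_A)=\id$. By (L1),
$$\Psi(z\cdot1_A)=z\Psi(1_A)=z.$$
In the other direction, apply (L1) to $\tau_n$ and use Lemmas \ref{lem:shift} and \ref{lem:roof}(ii):
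$$\tau_n(\Psi(x)\cdot1_A)=(\Sigma_n\Psi(x))\cdot1_{\Sigma_nA}=R(\phi)\cdot1_{\Sigma_nA}=\cl\phi=\tau_n(x).$$
Since $\tau_n$ is injective, $\Phi\Psi(x)=x$.
\EPf

From now on we identify $\bL(A,B)$ with $\RE(A,B)$, so that $R(\phi)=\cl\phi$ and $z\circ x=z\cdot x$. We write $\bRE$ for the resulting category. Recall that the balanced tensor product $A\xotimes D$ is the quotient of $A\otimes D$ by the ideal generated by the elements $fa\otimes d-a\otimes fd$, where $f\in C_0(X)$. For a continuous map $p:Y\to X$ of locally compact Hausdorff spaces, the pullback of $A$ is the $C_0(Y)$-algebra $p^*A=A\xotimes C_0(Y)$.

\begin{thm}\label{thm:props}(Compare Theorem 3.17, \cite{PT})
The bifunctor $\RE(X;A,B)$ is homotopy-invariant, stable and half-exact in each variable. Furthermore:
\begin{enumerate}
\item Composition is bilinear and makes $\bRE$ an additive category. It is the only associative product with units $1_A$ such that $\cl f\circ x=f_*x$ for all morphisms $f$.
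\item There is a bilinear product $\RE(A,B)\times\RE(A',B')\to\RE(A\xotimes A',B\xotimes B')$.
\item $\RE(A,B)$ is a module over the ring $\RE(C_0(X),C_0(X))$.
\item Suspension is an isomorphism $\RE(A,B)\cong\RE(SA,SB)$.
\item A continuous map $p:Y\to X$ induces a natural homomorphism $\RE(X;A,B)\to\RE(Y;p^*A,p^*B)$.
\end{enumerate}
\end{thm}

\Pf (i) The product $z\circ x$ is additive in $x$, since $\RE(A,-)$ is a functor from $\bL$ to abelian groups. For a morphism $f$, (L1) gives $f^*(z\cdot1)=z\cdot\cl f=z\circ f$. So right composition with $f$ is additive, and hence so is right composition with any arrow of $\bL$. Direct sums are products in $\bRE$, by Lemma \ref{lem:puppe}(iii) applied to $\RE(A,-)$. If $*$ is another product as in the statement, then $y\mapsto y*x$ commutes with each $f_*$. By (L1), $(z\cdot1)*x=z\cdot(1*x)=z\cdot x$.

(ii), (iii), (v) Let $D$ be a $C_0(X)$-algebra and $\phi:A\to B_\infty$ an asymptotic morphism. The composite $A\otimes D\to(B\otimes D)_\infty\to(B\xotimes D)_\infty$ kills the generators of the balancing ideal, so it factors through $A\xotimes D$. This construction commutes with homotopy, with $\Sigma_n$ and with concatenation. It therefore defines homomorphisms
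$$t_D:\RE(A,B)\to\RE(A\xotimes D,B\xotimes D),$$
which are natural in $A$ and $B$ and preserve units. For $D=C_0(Y)$ all the maps are $C_0(Y)$-linear, which proves (v).

Let $D$ be separable. If $f\in\W$, naturality in the two variables shows that $t_D(f^{-1})$ is inverse to $f\xotimes D$. So $-\xotimes D$ extends to a functor on $\bRE$, and by (L1) this functor is $t_D$. The product in (ii) is $(B\xotimes y)\circ(x\xotimes A')$. Since $C_0(X)\xotimes B\cong B$, the map $t_B$ is a unital ring homomorphism $\RE(C_0(X),C_0(X))\to\RE(B,B)$, which gives (iii).

(iv) The functor $S$ is an equivalence by (L3). It is additive because it preserves finite products.

It remains to prove half-exactness in the first variable, for which we use the usual concatenation argument (compare \cite[Proposition 8]{Dad}). Let $0\to J\stackrel{j}{\to}A\stackrel{p}{\to}Q\to0$ be an extension. Then $j^*p^*=0$. Suppose that $x\in\RE(A,B)$ and $xj=0$. After applying some $\tau_n$, we may assume that $x=\cl\phi$ and that there is a homotopy $h$ from $\phi j$ to $0$. Put
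$$M=\{g\in IA:g(0)=0,\ g(1)\in J\}.$$
Concatenating $I\phi|_M$ with $h\circ\ev_1$ gives an asymptotic morphism $\psi$ from $M$ to $SB$, whose restriction to $SA$ is homotopic to $S\phi$. The map $r:M\to SQ$, $r(g)=p\circ g$, restricts to $Sp$ on $SA$. It is onto and has the contractible kernel $C_0((0,1],J)$, so it lies in $\W$. Hence
$$Sx=\cl{S\phi}=\cl\psi\, r^{-1}\,Sp.$$
By (L3), $\cl\psi r^{-1}=Sy$ for some $y\in\RE(Q,B)$, and then $x=yp$.
\EPf

The product of \cite{PT} is associative and unital and extends composition with morphisms. By (i), it coincides with ours.

Following \cite{Hig90}, call a functor $F$ into an additive category $\bA$ \emph{half-exact} if $\bA(Z,F(-))$ is half-exact for every object $Z$. By Theorem \ref{thm:adm}, the canonical functor $\SC\to\bRE$ is homotopy-invariant, stable and half-exact.

\begin{thm}\label{thm:univ}(Compare Theorem 4.6, \cite{PT})
Every homotopy-invariant, stable, half-exact functor $F$ from $\SC$ to an additive category $\bA$ extends uniquely to a functor $\widehat F:\bRE\to\bA$. The extension is additive.
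\end{thm}

\Pf Each $\bA(Z,F(-))$ is admissible, so $F$ inverts $\W$ by the Yoneda lemma. Hence $F$ extends uniquely to $\bL=\bRE$. The extension preserves finite products by Lemma \ref{lem:puppe}(iii), so it is additive.
\EPf

We allowed admissible functors to take values in any abelian category. The same proof therefore applies if half-exactness is defined by the functors $\bA(F(-),Z)$, or by exactness in $\bA$ when $\bA$ is abelian.

We turn to Kasparov's theory \cite{Kas88}. A cycle for $\RKK(X;A,B)$ is a Kasparov $(A,B)$-module $(\E,\phi,V)$ such that $\phi(fa)\xi b=\phi(a)\xi(fb)$ for $f\in C_0(X)$. The group consists of homotopy classes of cycles. We take the following facts from Kasparov's work.
\begin{itemize}
\item These groups are the morphism groups of an additive category $\bRKK$, in which $\oplus$ is the direct sum.
\item The functor $f\mapsto[f]$ from $\SC$ to $\bRKK$ is homotopy-invariant and stable. Composing with $[f]$ on the left is the base change $\E\mapsto\E\otimes_fB'$.
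\item For every countably generated Hilbert $B$-module $\E$ we have $H_B\oplus\E\cong H_B$, where $H_B$ is the standard module \cite{Kas80}.
\end{itemize}
A functor into an additive category is \emph{split-exact} if it takes split extensions to direct sums.

\begin{prop}\label{prop:higson}(Compare \cite{Hig87} and Theorem 4.3, \cite{PT})
Every homotopy-invariant, stable, split-exact functor $F$ from $\SC$ to an additive category extends uniquely to a functor $\widetilde F$ on $\bRKK$. The extension is additive.
\end{prop}

\Pf We adapt Higson's argument. Let $c=(\E,\phi,V)$ be a cycle. Replace $V$ by its real part, truncated to $[-1,1]$ by functional calculus. Then pass to $\E\oplus\E^{op}$, with the representation $\phi\oplus0$ and the odd self-adjoint unitary
$$\begin{pmatrix}V&(1-V^2)^{1/2}\\(1-V^2)^{1/2}&-V\end{pmatrix}.$$
These steps are compact perturbations and the addition of a degenerate cycle, so they preserve the class of $c$. They also commute with base change. Use the unitary to identify the odd part with the even part $\E_0$. We obtain $C_0(X)$-linear representations $\phi^\pm:A\to\B(\E_0)$ with compact difference.

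Extend $\phi^\pm$ by zero to $\F=H_B\oplus\E_0$, and put
$$J=\K(\F),\qquad D=\{(a,m)\in A\oplus\B(\F):m-\phi^+(a)\in J\}.$$
Then $0\to J\to D\stackrel{q}{\to}A\to0$ is an extension with two sections $s^\pm(a)=(a,\phi^\pm(a))$. Let $i:B\to J\subset D$ be the action on the first coordinate of $H_B$. By the stabilization theorem, $B\to J$ is isomorphic to a corner embedding. Hence $F(i)$ is a kernel of $F(q)$, and there is a unique $\widetilde F(c):F(A)\to F(B)$ such that
\begin{equation}\label{eq:def}
F(i)\widetilde F(c)=F(s^+)-F(s^-).
\end{equation}

The same relation holds in $\bRKK$:
\begin{equation}\label{eq:rel}
[i]\circ[c]=[s^+]-[s^-].
\end{equation}
To see this, regard $\xi\in\F$ as the operator $\theta_\xi\in J$ that sends the first coordinate $b$ to $\xi b$. The map $\xi\otimes d\mapsto\theta_\xi d$ identifies $\F\otimes_iD$ with the Hilbert $D$-module $J$. So the left side is given by the pair $s^\pm$ acting on $J$. The right side is given by the same pair acting on $D$. Since $s^+-s^-$ takes values in $J$, the module $\{g\in ID:g(0)\in J\}$ provides a homotopy between the two.

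Next let $f:B\to B'$ be a morphism, and use primes for the objects built from $f_*c$. The natural map $\F\to\F'$ is compatible with the inner products and intertwines the representations. It therefore induces $f_\#:J\to J'$, and a morphism
$$D\to D',\qquad(a,\phi^+(a)+k)\mapsto(a,\phi'^+(a)+f_\#(k)).$$
This morphism carries $s^\pm$ to $s'^\pm$ and $i$ to $i'f$. By \eqref{eq:def}, $\widetilde F(f_*c)=F(f)\widetilde F(c)$. Taking for $f$ the evaluations of a homotopy shows that $\widetilde F$ is well defined on $\RKK(X;A,B)$.

For the identity cycle, $s^+$ is the orthogonal sum of $s^-$ and a corner embedding that a rotation joins to $i$. Hence $\widetilde F[\id]=\id$, and so $\widetilde F[f]=F(f)$.

To prove additivity, let $j_1,j_2:B\to B\oplus B$ be the inclusions and $\delta:B\oplus B\to\K B$ the diagonal embedding. Both maps $\delta j_k$ are homotopic to $\iota$. Given $x,y\in\RKK(X;A,B)$, put $w=[j_1]x+[j_2]y$. Naturality for the two projections gives $\widetilde F(w)=F(j_1)\widetilde F(x)+F(j_2)\widetilde F(y)$. Naturality for $\delta$ then gives
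$$F(\iota)\widetilde F(x+y)=F(\delta)\widetilde F(w)=F(\iota)\big(\widetilde F(x)+\widetilde F(y)\big),$$
and $F(\iota)$ is invertible.

Finally, for $x\in\RKK(X;A',A)$, equations \eqref{eq:def} and \eqref{eq:rel} give
$$F(i)\widetilde F([c]\circ x)=\big(F(s^+)-F(s^-)\big)\widetilde F(x)=F(i)\widetilde F(c)\widetilde F(x).$$
So $\widetilde F$ is a functor. Any extension of $F$ preserves direct sums, and hence is additive. By \eqref{eq:rel} it satisfies \eqref{eq:def}, which proves uniqueness.
\EPf

For the last assertion below we use Bauval's theorem \cite{Bau}, as does \cite{PT}: if $A$ is $\RKK(X)$-nuclear, then $\RKK(X;A,-)$ is half-exact.

\begin{thm}\label{thm:compare}(Compare Theorem 4.7, \cite{PT})
There is a unique functor $\alpha:\bRKK\to\bRE$ with $\alpha[f]=\cl f$ for all morphisms $f$, and it is additive. If $\RKK(X;A,-)$ is half-exact, then
$$\alpha:\RKK(X;A,B)\to\RE(X;A,B)$$
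is an isomorphism for every $B$. This holds in particular if $A$ is $\RKK(X)$-nuclear.
\end{thm}

\Pf The functor $\SC\to\bRE$ is split-exact by Theorem \ref{thm:adm} and Lemma \ref{lem:puppe}(iii), so Proposition \ref{prop:higson} provides $\alpha$. If $\RKK(X;A,-)$ is half-exact, then it is admissible and extends to $\bRE$. Define
$$\beta:\RE(X;A,B)\to\RKK(X;A,B),\qquad\beta(z)=z\cdot[\id_A].$$
By the uniqueness in Proposition \ref{prop:higson}, $\alpha(x)$ acts on $\RKK(X;A,-)$ as composition with $x$. Hence $\beta\alpha(x)=x$. The map $\alpha\beta$ commutes with morphisms and fixes $1_A$, so (L1) gives $\alpha\beta(z\cdot1_A)=z\cdot1_A$. Thus $\alpha\beta$ is the identity as well.
\EPf

\section{Applications}

\subsection{Six-term sequences}

Let $0\to J\to A\to Q\to0$ be any extension in $\SC$, and let $F$ be admissible. Apply Lemma \ref{lem:puppe} to $F$ and to $F\circ S$, and identify $F\circ S^2$ with $F$ by Proposition \ref{prop:bott}. The result is a cyclic exact sequence
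$$F(J)\to F(A)\to F(Q)\to F(SJ)\to F(SA)\to F(SQ)\to F(J).$$
By Theorem \ref{thm:props}, we may take $F=\RE(X;D,-)$. We may also take $F=\RE(X;-,D)$, with values in the opposite of the category of abelian groups.

\subsection{Computing products}

Let $\phi:A\to B_\infty$ and $\psi:B\to C_\infty$ be asymptotic morphisms. Suppose that $\chi:A\to(D_\psi)_\infty$ is an asymptotic morphism with $\pi\chi$ homotopic to $\phi$. Then
$$\cl\psi\circ\cl\phi=\eps\pi^{-1}\cl{\pi\chi}=\cl{\eps\chi}.$$
Any such lift therefore computes the product, and no comparison between different lifts is required.

\end{document}
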